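\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finite time blowup and symmetry]{Finite time blowup for mass-critical Hartree equations: symmetry and the mass threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing mass-critical Hartree equations of order $1\le\alpha<n$ in the energy space. A negative energy solution which is symmetric under a group $G\subset O(n)$ is shown to blow up in finite time if its mass is less than $N(G)$ ground state masses, where $N(G)\le\infty$ is the least cardinality of a nonzero orbit. For $\alpha<2$ and $2\le N(G)<\infty$ the threshold is sharp in our class of potentials: for a suitable potential there is a negative energy solution of exactly that mass which exists for all positive times.
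\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
i\partial_tu=|\nabla|^\alpha u-(W*|u|^2)u\quad\text{in }\R\times\R^n,\\
u(0)=\varphi\in H^{\alpha/2}(\R^n),
\end{array}\right.
\end{equation}
where $n\ge2$, $1\le\alpha<n$, and
\begin{equation}\label{psi}
W(x)=\psi(|x|)|x|^{-\alpha},\qquad \psi:(0,\infty)\to[0,1]\ \text{ nonincreasing}.
\end{equation}
For bounded $\psi$ the condition $\psi\le1$ is a normalization, obtained by multiplying $u$ by a constant. The solution exists on a maximal interval $(-T_-,T_+)$, and its $H^{\alpha/2}$-norm diverges at a finite endpoint. It conserves the mass $m(u)=\|u\|_{L^2}^2$ and the energy
$$
E(u)=\frac12\cK(u)-\frac14\la u,(W*|u|^2)u\ra,\qquad \cK(u)=\||\nabla|^{\alpha/2}u\|_{L^2}^2 .
$$
The equation is mass-critical: the scaling $u\mapsto\lambda^{n/2}u(\lambda^\alpha t,\lambda x)$ preserves the mass and the class \eqref{psi}. The ground state mass $m_*$ is the largest constant such that
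\begin{equation}\label{GN}
\cP(f):=\frac12\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^\alpha}\,dxdy\le\frac{m(f)}{m_*}\,\cK(f).
\end{equation}

Our aim is to find out how much symmetry is needed for negative energy to force blow-up. For $\alpha=2$ and data of finite variance, Glassey's argument \cite{Gl} needs none. Fr\"ohlich and Lenzmann \cite{FL} adapted it to radial solutions with $\alpha=1$, $n=3$. Cho, Hwang, Kwon and Lee \cite{CHKL} proved blow-up for \eqref{eq} when $n\ge4$, $1\le\alpha<1+\frac n2$, $\alpha\ne2$, and $\psi$ is smooth, with $|\psi'(r)|\lesssim r^{-1}$ if $\alpha<2$. Their data are radial, have negative energy, belong to $H^4$ at least, and satisfy several moment conditions. See \cite{CHHO} for a version with a rest mass.

For power nonlinearities, moment conditions are removed by the localized virial method of Ogawa and Tsutsumi \cite{OT}. For radial solutions of the mass-critical fractional and biharmonic equations this method gave blow-up in finite or infinite time \cite{BHL,BL}. The second alternative was recently excluded by L.~Dinh \cite{Di} for $\alpha=4$ and by Nguyen and V.~D.~Dinh \cite{ND2} for $1<\alpha<2$, following an idea of \cite{ND1}. Park \cite{Pa} treated the half-wave equation on the line near the ground state mass. For the classical mass-critical Schr\"odinger equation, Liu \cite{Liu} has shown that neither symmetry nor finite variance is needed.

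For a subgroup $G$ of $O(n)$ we set
$$
N(G)=\min_{x\ne0}\#(Gx)\in\{1,2,\dots,\infty\}.
$$
We call $\varphi$ \emph{$G$-symmetric} if for each $g\in G$ there is a constant $c_g$ of modulus one with $\varphi\circ g=c_g\varphi$, and \emph{$G$-invariant} if all $c_g=1$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$, $1\le\alpha<n$ and $0<m_0<N(G)m_*$. If $\varphi\in H^{\alpha/2}$ is $G$-symmetric, $m(\varphi)\le m_0$ and $E(\varphi)<0$, then the solution of \eqref{eq} blows up in finite time in both directions. More precisely,
\begin{equation}\label{life}
T_-+T_+\le C\,|E(\varphi)|^{-1},
\end{equation}
where $C$ depends only on $n,\alpha,G,m_0$.
\end{theorem}

There is no restriction on the mass when $N(G)=\infty$. This covers radial data, so the theorems of \cite{CHKL} hold for all $n\ge2$ and $1\le\alpha<n$, without moments, extra regularity, or smoothness of $\psi$. It also covers $O(k)\times O(n-k)$ for $2\le k\le n-2$, and the one-dimensional group $z\mapsto e^{i\theta}z$ on $\mathbb C^{n/2}$. For data which are merely even or odd the condition is $m(\varphi)<2m_*$. The power of the energy in \eqref{life} is dictated by scaling. We deduce Theorem \ref{main} from a statement which involves no symmetry.

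\begin{theorem}\label{nonconc}
Let $n\ge2$, $1\le\alpha<n$, $0<\mu<m_*$, $0<\delta<1$ and $m_0>0$. Let $u\in C(I;H^{\alpha/2})$ be a solution on an interval $I$ with $m(u)\le m_0$, $E(u)<0$ and
\begin{equation}\label{NC}
\int_{B(x,\delta|x|)}|u(t,y)|^2\,dy\le\mu\qquad\text{for all }t\in I,\ x\ne0.
\end{equation}
Then $|I|\le C|E(u)|^{-1}$, where $C$ depends only on $n,\alpha,\mu,\delta,m_0$.
\end{theorem}

In the low order case the mass condition in Theorem \ref{main} cannot be relaxed.

\begin{theorem}\label{sharp}
Let $n\ge2$, $1\le\alpha<2$ and $2\le N=N(G)<\infty$.
\begin{enumerate}[\rm(i)]
\item There are a function $\psi$ as in \eqref{psi} and a $G$-invariant $\varphi\in H^{\alpha/2}$ such that
$$m(\varphi)=Nm_*,\qquad E(\varphi)<0,\qquad T_+=\infty.$$
Here $\psi$ is smooth on $(0,\infty)$, $|\psi'(r)|\lesssim r^{-1}$, and $\|1-\psi\|_{L^\infty}$ can be taken arbitrarily small. As $t\to\infty$, $|u(t)|^2\rightharpoonup m_*\sum_{i=1}^N\delta_{x_i}$ for an orbit $\{x_i\}$.
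\item For $\psi\equiv1$ there are $G$-invariant $\varphi_k\in C_c^\infty$ with $m(\varphi_k)<Nm_*$, $E(\varphi_k)=-1$ and $T_\pm(\varphi_k)\to\infty$.
\end{enumerate}
\end{theorem}

If $N(G)=1$, the theorem applies to the group generated by $G$ and $-\mathrm{Id}$. Hence, for $1\le\alpha<2$, \emph{negative energy forces blow-up of all $G$-invariant solutions, for all potentials \eqref{psi}, if and only if $N(G)=\infty$.} We make no claim of sharpness for $\alpha\ge2$. For the particular choice $\psi\equiv1$ we show only that \eqref{life} fails when $m_0=N(G)m_*$.

As in \cite{ND1,Di,ND2}, we use a bounded vector field whose differential differs from the identity by about $|x|^\alpha$ near the origin. The virial inequality then contains a weighted kinetic energy, which we write in dyadic form as in \cite{ND2}. Those papers absorb the nonlinear error by radial Sobolev inequalities and conclude by the inequality $y'\gtrsim y^\alpha$. The first step is not available here, and the second gives no blow-up when $\alpha=1$. Instead we let the radius of localization vanish at both ends of a time interval, and we control the error by induction on the mass: an annulus contributes to the error only if it carries a definite mass, and then the ball inside it carries less. Thresholds proportional to the size of an orbit appear, for mass-supercritical equations, in \cite{In}.

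The solution in Theorem \ref{sharp}(i) is constructed backward in time, as in \cite{Me,MR}, with a shooting argument as in \cite{CMM}. We need neither uniqueness nor nondegeneracy of the ground state.

In Section 2 we prove Theorems \ref{main} and \ref{nonconc}, taking Proposition \ref{heavy} for granted. That proposition is proved in Section 3, and Theorem \ref{sharp} in Section 4. Standard facts on the local theory and on commutators are collected in the last section.

\subsection*{Notations}
We put $s=\alpha/2$ and $\cE=\cK-\cP$, so that $\cE\le2E$. The inner product of $L^2$ is antilinear in its first argument. When the function $f$ is understood, $\iint k\,\rho\rho$ stands for $\iint k(x,y)|f(x)|^2|f(y)|^2dxdy$. The space $C_b^\infty$ consists of the functions which are bounded together with all derivatives. A solution is \emph{smooth} if it is $C^1$ in time with values in every $H^k$. The middle half of an interval $I$ is $\frac12I$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. By Hardy's inequality we mean $\sup_y\int|x-y|^{-\alpha}|f(x)|^2dx\lesssim\cK(f)$.

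\section{Finite time blow-up}

For a real vector field $Y$ we define
\begin{gather*}
A_Y=\frac1{2i}(Y\cdot\nabla+\nabla\cdot Y),\qquad
\theta_Y(x,y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2},\\
S_Y(f,g)=\la|\nabla|^\alpha f,iA_Yg\ra+\la iA_Yf,|\nabla|^\alpha g\ra .
\end{gather*}
Thus $S_Y$ is the form of $i[|\nabla|^\alpha,A_Y]$, and $S_Y(f,g)$ depends only on $Y$ near the supports of $f$ and $g$. For $Y=x$ it equals $\alpha\la f,|\nabla|^\alpha g\ra$, which we take as the definition when $f,g$ have no decay. We begin with the virial identity.

\begin{lemma}\label{virial}
Let $u$ be a smooth solution and $Y\in C^1\cap W^{1,\infty}$. If $\psi$ is smooth and $r\psi'$ is bounded, then
\begin{equation}\label{vid}
\frac d{dt}\la u,A_Yu\ra=S_Y(u,u)+\frac12\iint\theta_Y\,(x-y)\cdot\nabla W(x-y)\,\rho\rho .
\end{equation}
If $\theta_Y\ge0$, then for every $\psi$ as in \eqref{psi}
\begin{equation}\label{vineq}
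\frac d{dt}\la u,A_Yu\ra\le S_Y(u,u)-\frac\alpha2\iint\theta_Y\,W(x-y)\,\rho\rho .
\end{equation}
\end{lemma}

\begin{proof}
By the equation, the derivative is $S_Y(u,u)-\int(W*|u|^2)\operatorname{div}(Y|u|^2)$. Symmetrize the last term in $x,y$ and integrate by parts on $\{|x-y|>\epsilon\}$. Since $Y$ is Lipschitz, the boundary term is $O(\epsilon^{n-\alpha})$, and \eqref{vid} follows. As $x\cdot\nabla W\le-\alpha W$, for $\theta_Y\ge0$ and every $f\in H^\infty$ we get
$$
-\int(W*|f|^2)\operatorname{div}(Y|f|^2)\le-\frac\alpha2\iint\theta_YW\rho\rho .
$$
Both sides are continuous under bounded almost everywhere convergence of $\psi$. Mollifying $\psi$ in the variable $\log r$ therefore gives \eqref{vineq}.
\end{proof}

Next we localize \eqref{GN} with an arbitrarily small loss in the constant.

\begin{lemma}\label{locGN}
Suppose that $m(f)\le m_0$ and that $\int_B|f|^2\le\mu$ for every ball $B$ of radius $\ell$. Then for every $\epsilon>0$
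$$
\cP(f)\le(1+\epsilon)\frac{\mu}{m_*}\cK(f)+C(\epsilon,m_0)\,\ell^{-\alpha}.
$$
\end{lemma}

\begin{proof}
We may assume $\ell=1$ and $\mu\le m_0$. Take $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\int\phi^4>(1-\epsilon)\int\phi^2$, and let $\phi_a=\phi(\cdot-a)$. There is $\ell_0>0$ such that $\int\phi_a(x)^2\phi_a(y)^2da\ge(1-\epsilon)m(\phi)$ for $|x-y|\le\ell_0$. By \eqref{GN} and Plancherel's theorem,
\begin{align*}
(1-\epsilon)m(\phi)\big(\cP(f)-\ell_0^{-\alpha}m_0^2\big)&\le\int\cP(\phi_af)\,da\le\frac\mu{m_*}\int\cK(\phi_af)\,da\\
&=\frac\mu{m_*}\iint|\xi+\xi'|^\alpha|\widehat f(\xi)|^2|\widehat\phi(\xi')|^2d\xi d\xi'.
\end{align*}
Now use $|\xi+\xi'|^\alpha\le(1+\epsilon)|\xi|^\alpha+C_\epsilon|\xi'|^\alpha$ and rename $\epsilon$.
\end{proof}

Until the end of Section 3 we fix $\mu,\delta,m_0$. A smooth solution satisfying the hypotheses of Theorem \ref{nonconc}, for some $\psi$, is called \emph{admissible}. This class is invariant under scaling. Constants may depend on $n,\alpha,\mu,\delta,m_0$, but not on $\psi$.

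Let $\Phi$ be smooth and nondecreasing, with $\Phi=0$ on $[0,\frac12]$ and $\Phi=\frac\pi2$ on $[1,\infty)$. Set
$$
\eta_j(x)=\sin\Phi(2^{-j}|x|),\qquad\chi_j(x)=\eta_j(x)\cos\Phi(2^{-j-1}|x|).
$$
Then $\chi_j$ is supported in $\{2^{j-1}\le|x|\le2^{j+1}\}$, and $\eta_k^2+\sum_{j<k}\chi_j^2=1$ for $x\ne0$. Let $\Omega_j=\{2^{j-2}\le|x|\le2^{j+2}\}$. For $m(f)\le m_0$ and $2^{k-1}<R\le2^k$ we define
$$
m_j=\int_{\Omega_j}|f|^2,\qquad d_j=2^{j\alpha}\cK(\chi_jf),\qquad
\cD_R(f)=1+2^{k\alpha}\cK(\eta_kf)+\sum_{j<k}d_j .
$$
Multiplication by a function in $C_b^\infty$ is bounded on $H^s$. Hence
\begin{equation}\label{D1}
\|\zeta f\|_{H^s}^2\lesssim\cD_1(f)\qquad\text{if $\zeta\in C_b^\infty$ vanishes near the origin.}
\end{equation}
Likewise, for $j\ge k$ both $\chi_j$ and $\eta_j$ are products of $\eta_k$ with a function which is smooth at scale $2^j$. So $d_j+2^{j\alpha}\cK(\eta_jf)\lesssim2^{(j-k)\alpha}\cD_{2^k}(f)$, and summation gives
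\begin{equation}\label{D2}
r^{-\alpha}\cD_r(f)\lesssim R^{-\alpha}\cD_R(f)\qquad(R\le r).
\end{equation}
If $|Y|\lesssim|x|$ and $|\nabla Y|\lesssim1$, then Lemma \ref{calc}(iv), scaling and $s\ge\frac12$ give
\begin{equation}\label{shell}
|\la\chi_jf,A_Y\chi_jf\ra|\lesssim d_j+m(\chi_jf).
\end{equation}
The quantity $\la f,A_Yf\ra=\operatorname{Im}\int\bar f\,Y\cdot\nabla f$ is additive under real quadratic partitions of unity. Therefore
\begin{equation}\label{D3}
|\la f,A_Yf\ra|\lesssim\cD_R(f)\qquad\text{if }|Y|\lesssim\min(|x|,R),\ |\nabla Y|\lesssim1 .
\end{equation}

Put $\epsilon_*=(1-\mu/m_*)/4$ and $L=4/\epsilon_*$, and consider the field
$$
X_R(x)=x\,(1+q)^{-1/\alpha},\qquad q=(L|x|/R)^\alpha .
$$
Its differential is symmetric, with eigenvalues $(1+q)^{-1/\alpha}$ and $(1+q)^{-1-1/\alpha}$. Both $X_R$ and $R\partial_RX_R$ satisfy the conditions in \eqref{D3}.

\begin{lemma}\label{locvir}
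There are $c,C,\epsilon_0>0$ such that, for all admissible $u$ and all $R>0$,
\begin{equation}\label{key}
R^\alpha\frac d{dt}\la u,A_{X_R}u\ra\le2\alpha R^\alpha E(u)-c\,\cD_R(u)+C+C\,\cH_R(u),
\end{equation}
where $\cH_R(u)$ is the sum of the $d_j$ over those $j$ with $2^j<R$ and $m_j>\epsilon_0$.
\end{lemma}

\begin{proof}
By a dyadic scaling we may assume $\frac12<R\le1$. In this proof only, we write $\chi_0$ for $\eta_0$ and $d_0$ for $\cK(\eta_0u)$, so that $\cD_R=1+\sum_{j\le0}d_j$. Let $h=x-X_R$. The formula for the eigenvalues shows that
\begin{equation}\label{Dh}
\begin{gathered}
0\le Dh\le1,\qquad Dh\sim\min(|x|^\alpha,1),\\
Dh\ge1-\epsilon_*\quad\text{for }|x|\ge\tfrac14 .
\end{gathered}
\end{equation}
In particular $0\le\theta_h\le1$ and $\theta_h\lesssim\max(|x|,|y|)^\alpha$. By \eqref{vineq},
\begin{equation}\label{start}
\frac d{dt}\la u,A_{X_R}u\ra\le2\alpha E(u)-S_h(u,u)+\frac\alpha2\iint\frac{\theta_h}{|x-y|^\alpha}\rho\rho .
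\end{equation}

\noindent{\it The kinetic term.} We expand $S_h(u,u)=\sum_{j,l\le0}S_h(\chi_j^2u,\chi_l^2u)$. This is legitimate because $u$ is smooth, so that the $H^s$-norms of $\chi_j^2u$ and $A_{X_R}\chi_j^2u$ are $O(2^{j(n-\alpha)/2})$ as $j\to-\infty$.

If $|j-l|\ge3$, then $|x-y|\ge\frac12\max(|x|,|y|)$ on the relevant supports. There, by \eqref{kernel} and \eqref{Dh}, the kernel of $S_h$ is $O(\max(|x|,|y|)^{-n})$. This kernel is bounded on $L^2$, by Schur's test with the weight $|x|^{-n/2}$. So these terms add up to $O(1)$.

The other terms add up to $\sum_jS_h(\chi_j^2v_j,v_j)$, where $v_j=\sum_{l\le0,\,|l-j|\le2}\chi_l^2u$. Note that $\chi_jv_j=\chi_ju$. Under the scaling $\tilde v_j=2^{jn/2}v_j(2^j\cdot)$ the field in the form $S_h$ becomes $2^{-j(1+\alpha)}h(2^j\cdot)$. Near the support of $\tilde v_j$ this field agrees with an element of a fixed bounded subset of $\R x+C_b^\infty$, and its differential is $\gtrsim1$. Hence Lemma \ref{calc}(i), (ii) and \eqref{Dh} yield
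$$
\operatorname{Re}S_h(\chi_j^2v_j,v_j)\ge b_jd_j-C\|\tilde v_j\|_{H^{s-1/2}}^2,
$$
with $b_0=\alpha(1-\epsilon_*)$ and $b_j=c_1>0$ for $j<0$. By interpolation, for any $\epsilon>0$ the last term is bounded by $\sum_{|l-j|\le2}(\epsilon d_l+C_\epsilon m(\chi_lu))$. Taking $\epsilon$ small and summing, we obtain
\begin{equation}\label{kin}
S_h(u,u)\ge\alpha(1-2\epsilon_*)d_0+\frac{c_1}2\sum_{j<0}d_j-C .
\end{equation}

\noindent{\it The potential term.} Since $1\le\chi_0(x)^2\chi_0(y)^2+\sum_{j<0}(\chi_j(x)^2+\chi_j(y)^2)$,
$$
\frac12\iint\frac{\theta_h}{|x-y|^\alpha}\rho\rho\le\cP(\chi_0u)+\sum_{j<0}\iint\frac{\theta_h\,\chi_j(x)^2}{|x-y|^\alpha}\rho\rho .
$$
By \eqref{NC}, $\chi_0u$ has mass at most $\mu$ in every ball of radius $\delta/4$. So Lemma \ref{locGN} gives $\cP(\chi_0u)\le(1-3\epsilon_*)d_0+C$. In the $j$th integral we have $\theta_h\lesssim2^{j\alpha}$ for $y\in\Omega_j$, and this part is $O(m_jd_j)$ by Hardy's inequality in $x$. For $y\notin\Omega_j$ the function $\theta_h|x-y|^{-\alpha}$ is bounded, and this part is $O(m(\chi_ju))$. With \eqref{start} and \eqref{kin} we get, for some $c>0$,
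$$
\frac d{dt}\la u,A_{X_R}u\ra\le2\alpha E(u)-2c\,\cD_R+C+C\sum_{j<0}m_jd_j .
$$
Now \eqref{key} follows with $\epsilon_0=c/C$.
\end{proof}

We shall prove the following statement by induction on $\nu>0$.

\medskip
\noindent$(\mathrm I_\nu)$\ \emph{There is $C_\nu$ with the following property. If $u$ is admissible on $I=[t_0-r^\alpha,t_0+r^\alpha]$ and $\int_{|x|<r}|u(t)|^2\le\nu$ for all $t\in I$, then}
$$
r^\alpha|E(u)|+r^{-\alpha}\int_{\frac12I}\cD_r(u(t))\,dt\le C_\nu .
$$

\begin{proof}[Proof of Theorem \ref{nonconc}]
Suppose that $\nu\le\epsilon_0$, or that $(\mathrm I_{\nu-\epsilon_0/2})$ holds. Let $u,I,r$ be as in $(\mathrm I_\nu)$, and set
$$
R(t)^\alpha=\tau_0\operatorname{dist}(t,\partial I),\qquad \mathcal M(t)=R(t)^\alpha\la u,A_{X_{R(t)}}u\ra .
$$
The function $\mathcal M$ tends to zero at both ends of $I$. By \eqref{D3}, the terms of $\mathcal M'$ in which $R(t)$ is differentiated are $O(\tau_0\cD_{R(t)})$. Fix $\tau_0\le8^{-\alpha}$ so small that they are at most $\frac c2\cD_{R(t)}$. Integrating \eqref{key}, we find
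$$
2\alpha\tau_0r^{2\alpha}|E(u)|+\frac c2\int_I\cD_{R(t)}\,dt\le Cr^\alpha+C\int_I\cH_{R(t)}\,dt .
$$
By Proposition \ref{heavy} the last integral is $O(r^\alpha)$. On $\frac12I$ we have $R(t)\sim r$, so that $\cD_r\lesssim\cD_{R(t)}$ by \eqref{D2}. This proves $(\mathrm I_\nu)$.

After finitely many steps we reach $(\mathrm I_{m_0})$, whose mass hypothesis is automatic. The theorem follows for smooth solutions. A general solution is, on each compact interval, a uniform limit in $H^s$ of smooth solutions (Proposition \ref{lwp}). These eventually satisfy the hypotheses with $(\mu+m_*)/2$ and $m_0+1$ in place of $\mu$ and $m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By uniqueness, $|u(t)|$ is $G$-invariant. Choose an integer $N\le N(G)$ with $m_0<Nm_*$. For each unit vector $x$ there are $g_1,\dots,g_N\in G$ such that the points $g_ix$ are distinct, and the same $g_i$ keep the images of nearby vectors separated. By compactness there is $\delta>0$ such that every ball $B(x,\delta|x|)$ has $N$ disjoint images under $G$. Thus \eqref{NC} holds on $(-T_-,T_+)$ with $\mu=m_0/N$.
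\end{proof}

\section{Propagation of the mass in annuli}

We now estimate the contribution of the annuli which carry mass greater than $\epsilon_0$. In this section constants may also depend on $\nu$.

\begin{proposition}\label{heavy}
Suppose that $\nu\le\epsilon_0$, or that $(\mathrm I_{\nu-\epsilon_0/2})$ holds. Let $u,I,r$ be as in $(\mathrm I_\nu)$, and let $R(t)^\alpha=\tau_0\operatorname{dist}(t,\partial I)$ with $\tau_0\le8^{-\alpha}$. Then
$$\int_I\cH_{R(t)}(u(t))\,dt\lesssim r^\alpha .$$
\end{proposition}

If $2^j<R(t)$, then $2^{j+3}<r$. Hence $\cH_{R(t)}=0$ when $\nu\le\epsilon_0$, and we may assume $(\mathrm I_{\nu-\epsilon_0/2})$. Fix $\phi\in C_c^\infty(\{\frac18<|x|<8\})$ with $0\le\phi\le1$ and $\phi=1$ on $\Omega_0$, and put $\widetilde m_j(t)=\int\phi(2^{-j}x)|u(t)|^2dx$. Lemma \ref{calc}(iii), interpolation, \eqref{D1} and scaling give
\begin{equation}\label{flux}
|\widetilde m_j'(t)|\lesssim2^{-j\alpha}\cD_{2^j}(u(t))^{1-1/\alpha}.
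\end{equation}
The following bootstrap shows that an annulus keeps its mass on its own time scale.

\begin{lemma}\label{boot}
There is $\tau>0$ with the following property. If $2^j<R(t_1)$ and $m_j(t_1)>\epsilon_0$, then $J=[t_1-\tau2^{j\alpha},t_1+\tau2^{j\alpha}]$ is contained in $I$, $\widetilde m_j\ge\epsilon_0/2$ on $J$, and $\int_{\frac12J}\cD_{2^j}\,dt\lesssim2^{j\alpha}$.
\end{lemma}

\begin{proof}
Let $\tau\le8^{-\alpha}$, so that $J\subset I$. Let $J'=[t_-,t_+]$ be the component containing $t_1$ of the set $\{t\in J:\widetilde m_j(t)\ge\epsilon_0/2\}$. For $t\in J'$ the mass in $B(0,2^{j-3})$ is at most $\nu-\epsilon_0/2$. A closed interval $I'\subset J'$ has length $2r'^\alpha$ with $r'\le2^{j-3}$. So $(\mathrm I_{\nu-\epsilon_0/2})$ applies to it, and with \eqref{D2} we obtain
\begin{equation}\label{sub}
\int_{\frac12I'}\cD_{2^j}\,dt\lesssim2^{j\alpha}r'^{-\alpha}\int_{\frac12I'}\cD_{r'}\,dt\lesssim2^{j\alpha}.
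\end{equation}
By \eqref{flux} and H\"older's inequality, $\int_{\frac12I'}|\widetilde m_j'|\lesssim(2^{-j\alpha}|I'|)^{1/\alpha}$. The interior of $J'$ is covered by the middle halves of the intervals $[t_-,t_-+2^{-l}|J'|]$ and $[t_+-2^{-l}|J'|,t_+]$, $l\ge0$. Summing a geometric series, we get $\int_{J'}|\widetilde m_j'|\le C\tau^{1/\alpha}$ with $C$ independent of $\tau$. For small $\tau$ this gives $\widetilde m_j\ge3\epsilon_0/4$ on $J'$. Hence $J'=J$, and we may take $I'=J$ in \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heavy}]
Let $\Sigma_j=\{t\in I:2^j<R(t),\ m_j(t)>\epsilon_0\}$. Since $d_j\lesssim\cD_{2^j}$, Lemma \ref{boot} gives $\int_{\frac12J}d_j\lesssim\int_{\frac12J}\widetilde m_j$ for the interval $J$ centered at any point of $\Sigma_j$. Choose a maximal $\frac\tau22^{j\alpha}$-separated subset of $\Sigma_j$. The corresponding intervals $\frac12J$ cover $\Sigma_j$ and have bounded overlap. Therefore
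$$
\int_I\cH_{R(t)}\,dt=\sum_j\int_{\Sigma_j}d_j\,dt\lesssim\int_I\sum_j\widetilde m_j\,dt\lesssim m_0|I|.\qedhere
$$
\end{proof}

\section{Solutions at the threshold mass}

In this section $1\le\alpha<2$, so that
\begin{equation}\label{gag}
\cK(f)=c_{n,\alpha}\iint\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,dxdy .
\end{equation}
We fix an orbit $x_i=g_ix_1$, $1\le i\le N$, with $g_1=\mathrm{Id}$, dilated so that $|x_i-x_j|\ge10$ for $i\ne j$. For $a\in\R^n$ we write $a_i=g_ia$.

The construction is motivated as follows. A ground state of width $\lambda$ and momentum $P$ has energy about $|P|^2\lambda^{2-\alpha}$, so a narrow bubble is hard to move. Bubbles which concentrate fast enough can thus remain apart in spite of their attraction. A small modification of $\psi$ keeps them from collapsing in finite time.

\subsection{Concentrated functions}
Localization errors will be measured by
$$
\cQ(f)=\iint\frac{\min(1,|x-y|^2)}{|x-y|^{n+\alpha}}|f(x)||f(y)|\,dxdy\lesssim m(f).
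$$
For $|a-x_1|\le\frac12$ we put $M(r)=Nm_*-\sum_i\int_{B(a_i,r)}|f|^2$, $0<r\le4$. If $m(f)\le Nm_*$, this bounds the mass outside the balls. For $0<r\le1$ we use the partition of unity $\sum_{i=0}^N\omega_i^2=1$ given by
$$
\omega_i=\cos\Phi\Big(\frac{|x-a_i|}{4r}\Big)\quad(i\ge1),\qquad
\omega_0=\prod_{i=1}^N\sin\Phi\Big(\frac{|x-a_i|}{4r}\Big).
$$
For $i\ge1$, $\omega_i$ equals $1$ on $B(a_i,2r)$ and vanishes outside $B(a_i,4r)$. The next lemma also holds for $N=1$, with $G$ trivial and $x_1=0$.

\begin{lemma}\label{conc}
There is $\kappa=\kappa(n,\alpha)\in(0,\frac12]$ with the following property. Let $\sigma\le\frac14$, and let $f\in H^s$ be $G$-invariant with
\begin{equation}\label{class}
m(f)\le Nm_*,\qquad\cE(f)\le0,\qquad\int_{B(x_1,\sigma)}|f|^2\ge\Big(1-\frac1{2N}\Big)m_* .
\end{equation}
If $\lambda=\cK(f)^{-1/\alpha}$ is small, there are $a$ with $|a-x_1|\le\sigma+C_0\lambda$ and a number $0\le e\lesssim1$ such that:
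\begin{enumerate}[\rm(i)]
\item $M(r)\lesssim(\lambda/r)^\alpha$ for $r\le4$, and $\int_{B(a,4)}|x-a||f|^2+\cQ(f)\lesssim\lambda^{2\kappa}$.
\item $e=\cE(f)+\frac12m_*^2\sum_{i\ne j}|a_i-a_j|^{-\alpha}+O(\lambda^\kappa)$. For $C_0\lambda\le r\le1$ we have $\cE(\omega_1f)\ge0$ and
$$N\cE(\omega_1f)+\tfrac12\cK(\omega_0f)\le e+Cr^{-\alpha}(\lambda/r)^{\alpha/2}.$$
\item $|\la f,[|\nabla|^\alpha,\zeta]f\ra|\lesssim\lambda^\kappa$ for each fixed real $\zeta\in C_c^\infty$.
\item $|\la f,A_Yf\ra|\lesssim e+\lambda^\kappa$ if $Y\in C_c^\infty(B(x_1,1))$, $Y(a)=0$ and $|\nabla Y|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon_1>0$ be a small constant. Since $\cK(f)\le\cP(f)$, Lemma \ref{locGN} provides a ball $B(a,C_0\lambda)$ of mass at least $m_*-\epsilon_1/N$. By \eqref{class} it meets one of the balls $B(x_i,\sigma)$, and by symmetry we may take $i=1$. Thus $M(r)\le\epsilon_1$ for $r\ge C_0\lambda$.

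Let $C_0\lambda\le r\le1$. By \eqref{gag},
$$
\sum_{i=0}^N\cK(\omega_if)-\cK(f)=c_{n,\alpha}\operatorname{Re}\iint\frac{\sum_i(\omega_i(x)-\omega_i(y))^2}{|x-y|^{n+\alpha}}f(x)\overline{f(y)}\,dxdy .
$$
Pairs $x,y$ in the same ball $B(a_i,r)$ contribute nothing. Pairs in two different balls contribute $O(\cQ(f))$, and the remaining pairs contribute $O(r^{-\alpha}M(r)^{1/2})$ by Young's inequality. Moreover,
\begin{equation}\label{outpot}
\iint\frac{\omega_0(x)^2}{|x-y|^\alpha}\rho\rho\lesssim M(r)\big(\cK(\omega_0f)+r^{-\alpha}\big),
\end{equation}
by Hardy's inequality if $y$ is outside the balls, and by $|x-y|\ge r$ otherwise. For small $\epsilon_1$ it follows that
\begin{equation}\label{IMS}
\sum_{i=1}^N\cE(\omega_if)+\frac12\cK(\omega_0f)\le e_0+Cr^{-\alpha}M(r)^{1/2},
\end{equation}
where
$$
e_0=\cE(f)+\frac12\sum_{i\ne j}\iint_{B(a_i,4)\times B(a_j,4)}|x-y|^{-\alpha}\rho\rho+C\cQ(f)\le\cE(f)+C .
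$$
By \eqref{GN}, $\cE(\omega_if)\ge(Nm_*)^{-1}M(4r)\cK(\omega_if)\ge0$ for $i\ge1$. So the left side of \eqref{IMS} is $\gtrsim M(4r)(\lambda^{-\alpha}-Cr^{-\alpha})$. This gives the bound for $M$, which is trivial for smaller radii.

The other bounds in (i) follow by splitting $f$ at $|x-a_i|=\sqrt\lambda$. The outer part has mass $O(\lambda^{\alpha/2})$, and the integral of the kernel of $\cQ$ over a ball of radius $\sqrt\lambda$ is $O(\lambda^{1-\alpha/2})$. Taking $r=1$ in \eqref{IMS} shows $e_0\ge-C\lambda^{\alpha/2}$. Hence (ii) holds with $e=\max(e_0,0)$.

To prove (iii) we use an argument of Banica \cite{Ba}. Inequality \eqref{IMS} and the sign of its left side remain valid for any function with the same modulus as $f$. Hence $\cE(e^{i\tau\zeta}f)\ge-C$ for all $\tau\in\R$. By \eqref{gag},
$$
\cE(e^{i\tau\zeta}f)=\cE(f)+\tau\la f,i[|\nabla|^\alpha,\zeta]f\ra+O(\tau^2\cQ(f)).
$$
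Thus the coefficient of $\tau$ is $O(\cQ(f)^{1/2})$.

For (iv) we first show that the bubble is almost real. Let $v=\lambda^{n/2}(\omega_1f)(a+\lambda\,\cdot)$, with $r=1$. Then $m(v)\le m_*$, $\cK(v)\lesssim1$ and $\cE(v)\lesssim\lambda^\alpha$. Since $\cE(|v|)\ge0$, we have $\cK(v)-\cK(|v|)\lesssim\lambda^\alpha$. Let $B=B(0,\Gamma)$ with $\Gamma^{n+\alpha}=\lambda^{-\alpha/2}$, and multiply $f$ by a constant phase so that $\int_Bv\ge0$. By Minkowski's inequality and \eqref{gag},
$$
\Big(\int_B|\operatorname{Im}v|\Big)^2\le\Big(\int_B|v|\Big)^2-\Big|\int_Bv\Big|^2\lesssim\Gamma^{n+\alpha}\big(\cK(v)-\cK(|v|)\big)\lesssim\lambda^{\alpha/2}.
$$
The function $v$ is bounded in $L^{2n/(n-\alpha)}$ and has mass $O(\Gamma^{-\alpha})$ outside $B$. So $m(\operatorname{Im}v)$ is bounded by a positive power of $\lambda$. Furthermore, by Hardy's inequality and $\cE(\operatorname{Re}v)\ge0$,
$$
\cK(\operatorname{Im}v)=\cE(v)-\cE(\operatorname{Re}v)+\cP(v)-\cP(\operatorname{Re}v)\lesssim\lambda^\alpha+m(\operatorname{Im}v).
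$$
Hence $\|\operatorname{Im}v\|_{H^s}\lesssim\lambda^{\kappa_1}$ for some $\kappa_1=\kappa_1(n,\alpha)\in(0,1)$.

Put $\Lambda=\lambda^{-\kappa_1/2}$. Split $\la f,A_Yf\ra$ by the functions $\chi_j(x-a)^2$ with $\Lambda\lambda\le2^j\le2$ and the remaining cutoff near $a$. The form of $A_Y$ vanishes on real functions, so after rescaling Lemma \ref{calc}(iv) bounds the central piece by $C\Lambda\lambda^{\kappa_1}$. For the $j$th annulus take $r=2^{j-3}$, so that $\omega_0=1$ on it. By \eqref{shell}, (i) and (ii), its contribution is
$$
\lesssim r^\alpha\cK(\omega_0f)+M(r)\lesssim r^\alpha e+(\lambda/r)^{\alpha/2}.
$$
These contributions add up to $O(e+\Lambda^{-\alpha/2})$. This proves (iv), for $\kappa$ small enough.
\end{proof}

\subsection{Motion of the bubbles}
Let $\gamma=\kappa/2$. Choose a smooth increasing function $\psi_0:(0,\infty)\to(0,2)$ with $r\psi_0'$ bounded and $\psi_0(r)=r^\alpha(2-r^\gamma)$ for $r\le1$. We take $\psi=1-\varepsilon\psi_0$, with $\varepsilon\ge0$ small and fixed. Then
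\begin{equation}\label{W}
W(x)=|x|^{-\alpha}-2\varepsilon+\varepsilon|x|^\gamma\qquad(|x|\le1).
\end{equation}
The interaction energy of the bubbles and the force on the first one are
$$
\cI(a)=\frac{m_*^2}2\sum_{i\ne j}W(a_i-a_j),\qquad F(a)=m_*^2\sum_{j\ge2}\nabla W(a-a_j).
$$
Let $F_0=F(x_1)$. By symmetry $\nabla\cI(x_1)=NF_0$. Also $F_0\ne0$, because $x_1\cdot F_0<0$. We put $\bn=F_0/|F_0|$, and we take $\varepsilon$ so small that $\varepsilon Nm_*^2<\cI(x_1)$.

Since $\int_0^1dr/r=\infty$, there is $\phi\in C_c^\infty(B(x_1,1))$, radial about $x_1$ and equal to $1$ on some ball $B(x_1,r_0)$, such that
\begin{equation}\label{logcut}
0\le\phi\le1,\qquad|x-x_1||\nabla\phi|\le\frac{\gamma}{40N}.
\end{equation}
From now on $\sigma=r_0/100$.

For a smooth $G$-invariant solution $u$ and an affine field $Y$, let $\mathcal J(Y)=\la u,A_{\phi Y}u\ra$. The momentum $P(t)\in\R^n$ is defined by $\mathcal J(\xi)=\xi\cdot P$ for constant fields $\xi$. To define a position, set
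$$
Y_\xi(x)=(\xi\cdot\bn)x+(\xi\cdot x)\bn-(\bn\cdot x)\xi .
$$
The symmetric part of $DY_\xi$ is $(\xi\cdot\bn)\mathrm{Id}$. Moreover $Y_{\bn}(x)=x$ and $Y_\xi(x)\cdot\bn=\xi\cdot x$. So if
\begin{equation}\label{dir}
\big|P/|P|-\bn\big|\le\tfrac1{10},
\end{equation}
then $\sup_{|\xi|=1}Y_\xi(x)\cdot P\sim|x||P|$, and there is a unique $b(t)\in\R^n$ with
\begin{equation}\label{defb}
\mathcal J(Y_\xi(\cdot-b))=0\qquad\text{for all }\xi\in\R^n .
\end{equation}
Finally we put
$$\Theta(t)=\varepsilon Nm_*^2-\cI(b(t))-2E(u).$$
The functions $P,b,\Theta$ are $C^1$ in time. The quantities $a,e$ of Lemma \ref{conc} will enter only through pointwise bounds.

\begin{lemma}\label{motion}
Suppose that $u(t)$ satisfies \eqref{class} and \eqref{dir}, and that $|P(t)|$ is large. Then $\lambda\lesssim|P|^{-1}$, and there is a number $\cG\sim\varepsilon\lambda^\gamma$ such that
\begin{gather}
|b-a|+|b'|\lesssim\frac{e+\lambda^\kappa}{|P|},\qquad|P'-F_0|\lesssim|a-x_1|+e+\lambda^\kappa,\label{mo1}\\
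b'\cdot P\ge\frac\gamma N\Big(\cG-\frac e4\Big)-C\lambda^\kappa,\label{mo2}\\
\Theta=\cG-e+O\big(\lambda^\kappa+e/|P|\big).\label{mo3}
\end{gather}
\end{lemma}

\begin{proof}
We have $|P|\lesssim\|u\|_{H^{1/2}}^2\lesssim1+\lambda^{-1}$. So $\lambda$ is small and Lemma \ref{conc} applies. We use the partition with $r=r_0/10$, for which $\phi=1$ near the support of $\omega_1$, and we define
$$
\cG=\frac{\varepsilon N}2\iint\omega_1(x)^2\omega_1(y)^2|x-y|^\gamma\rho\rho .
$$
The bound for $M$ gives $\cG\lesssim\varepsilon\lambda^\gamma$. The reverse bound holds because, by Hardy's inequality, balls of radius $c\lambda$ have mass $O(c^\alpha)$.

Let $Y$ be an affine field with bounded coefficients whose differential has symmetric part $k\,\mathrm{Id}$. We claim that
\begin{equation}\label{law}
\frac d{dt}\mathcal J(Y)=k\Big(\alpha\cE(\omega_1u)+\frac\gamma N\cG\Big)+Y(a)\cdot F(a)+S_{\phi Y}(\omega_0u,\omega_0u)+O(\lambda^\kappa).
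\end{equation}
We start from \eqref{vid}. By Lemma \ref{calc}(v), $S_{\phi Y}(u,u)=\sum_iS_{\phi Y}(\omega_iu,\omega_iu)+O(\cQ(u))$. The terms with $i\ge2$ vanish. The term $i=1$ equals $\alpha k\cK(\omega_1u)$, since translations and rotations commute with $|\nabla|^\alpha$. In the potential term insert $1=\sum_{i,j}\omega_i(x)^2\omega_j(y)^2$. The terms with $i=0$ or $j=0$ are $O(\lambda^\alpha)$ by \eqref{outpot}. By \eqref{W}, the term $i=j=1$ is $-\alpha k\cP(\omega_1u)+k\gamma\cG/N$. By Lemma \ref{conc}(i), the others add up to $Y(a)\cdot F(a)+O(\lambda^\kappa)$. This proves \eqref{law}.

By Lemmas \ref{conc}(ii) and \ref{calc}(i), both $\cE(\omega_1u)$ and $S_{\phi Y}(\omega_0u,\omega_0u)$ are $O(e+\lambda^\kappa)$. Constant fields $Y$ now give the bound for $P'$. By \eqref{defb}, $Y_\xi(b-a)\cdot P=\mathcal J(Y_\xi(\cdot-a))$, so the bound for $b-a$ follows from Lemma \ref{conc}(iv).

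Differentiating \eqref{defb}, we see that $Y_\xi(b')\cdot P$ equals the right side of \eqref{law} with $Y=Y_\xi(\cdot-b)$. This proves
\begin{equation}\label{mo4}
|b'|\lesssim\frac{e+\cG+\lambda^\kappa}{|P|}.
\end{equation}
When $\varepsilon=0$ this is the bound for $b'$ in \eqref{mo1}. When $\varepsilon>0$, that bound is to be read as \eqref{mo4}, with the additional term $\cG$, and only this form is asserted or used.

Take $\xi=\bn$, so that $Y=x-b$ and $k=1$. Since $|b-x_1|\le r_0$, \eqref{logcut} shows that the symmetric part of $D(\phi Y)$ is at least $-\gamma/(20N)$. By interpolation $\|\omega_0u\|_{H^{s-1/2}}^2\lesssim\lambda$. Thus Lemmas \ref{calc}(ii) and \ref{conc}(ii) give
$$S_{\phi Y}(\omega_0u,\omega_0u)\ge-\frac{\gamma e}{5N}-C\lambda^\kappa .$$
As $\cE(\omega_1u)\ge0$ and $|Y(a)|\lesssim(e+\lambda^\kappa)/|P|$, we obtain \eqref{mo2}.

Finally, $2E(u)-\cE(u)=\frac12\iint(|x-y|^{-\alpha}-W(x-y))\rho\rho$, and this kernel is bounded. Splitting the integral as above and using Lemma \ref{conc}(ii), we find
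$$2E(u)=e-\cG+\varepsilon Nm_*^2-\cI(a)+O(\lambda^\kappa).$$
Together with the bound for $b-a$ this gives \eqref{mo3}.
\end{proof}

\subsection{Construction of the solutions}
There is a radial nonincreasing $Q\ge0$ with $m(Q)=m_*$ and $\cK(Q)=\cP(Q)=1$. Indeed, by rearrangement and scaling \eqref{GN} has a radial nonincreasing optimizing sequence with $m=m_*$ and $\cK=1$. It is precompact in $L^{4n/(2n-\alpha)}$, where $\cP$ is continuous, and any limit is an optimizer.

Let $T$ be large and $\ell=T^{-3/\gamma}$. Apply Lemma \ref{conc} with $N=1$ to $\ell^{-n/2}Q(\cdot/\ell)$, for which one can take $a=0$. Cut this function off by $\omega_1$ with $r=\sigma/8$, mollify it, and multiply it by a constant slightly less than one. We obtain a radial $0\le q\in C_c^\infty(B(0,\sigma))$ with $m(q)<m_*$ and
\begin{gather*}
m_*-m(q)+\cE(q)+\cQ(q)+\int|x|q^2\lesssim\ell^\kappa=T^{-6},\\
\iint|x-y|^\gamma q(x)^2q(y)^2\,dxdy\sim\ell^\gamma=T^{-3}.
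\end{gather*}
Let $\mathcal V$ be the space of vectors fixed by the stabilizer of $x_1$. It contains $F_0$ and the momentum $P$ of every $G$-invariant function. For $p\in\mathcal V$ with $|p-TF_0|\le T^{1-\gamma/2}$ define the $G$-invariant function
$$
f_p(x)=\sum_{j=1}^N\exp\Big(\frac{i\,g_jp\cdot(x-x_j)}{m(q)}\Big)\,q(x-x_j).
$$
For $f_p$ we have $\mathcal J(Y)=Y(x_1)\cdot p$, so $P=p$ and $b=x_1$. By \eqref{gag}, the phases and the cross terms change the kinetic energy by $O(T^2\cQ(q))$. Hence
\begin{equation}\label{data}
2E(f_p)=\varepsilon Nm_*^2-\cI(x_1)-\frac{\varepsilon N}2\iint|x-y|^\gamma q(x)^2q(y)^2\,dxdy+O(T^{-4}).
\end{equation}
In particular $E(f_p)\le-c<0$, and the solution with datum $f_p$ always satisfies the first two conditions in \eqref{class}. It cannot blow up as long as Lemma \ref{conc} applies, since then $0<Nm_*-m(f_p)\le M(1)\lesssim\lambda^\alpha$.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
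Let $\varepsilon=0$, $p=TF_0$ and $u(0)=f_p$. As long as \eqref{class} holds and $|P-p|\le|p|/20$, \eqref{mo1} gives $|P'|\lesssim1$ and $|b-a|+|b'|\lesssim T^{-1}$. For $|t|\le cT$ with $c$ small, it follows that $|P-p|\le|p|/40$ and $|a-x_1|\le\sigma/2$. By Lemma \ref{conc}(i), the last inequality in \eqref{class} is then strict. By continuity $T_\pm\ge cT$. Since $|E(f_p)|\sim1$, it remains to rescale the energy to $-1$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Now $\varepsilon>0$. Let $T_0$ be a large constant, let $T>T_0$, and solve the equation backward from $u(T)=f_p$. All constants are independent of $T_0$ and $T$.

\smallskip
\noindent{\it Step 1: choice of $p$.} Put $w(t)=t^{\gamma/2-1}(P(t)-tF_0)$. Let $[t_*,T]$ be the largest subinterval of $[T_0,T]$ ending at $T$ on which $u$ exists and
\begin{equation}\label{bs}
u(t)\text{ satisfies \eqref{class}},\qquad|w(t)|\le1,\qquad\Theta(t)\ge0 .
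\end{equation}
These conditions hold at $t=T$, where $\Theta\sim T^{-3}$ by \eqref{data}.

On $[t_*,T]$ we have $|P|\sim t$, $\cG\sim\lambda^\gamma\lesssim t^{-\gamma}$ and $\lambda^\kappa\lesssim t^{-\gamma}\cG$. By \eqref{mo3}, $e\le2\cG$ and $\Theta\le2\cG$. Then \eqref{mo4} and \eqref{mo2} give $|b'|\lesssim\lambda^\gamma/t$ and $b'\cdot P\gtrsim\lambda^\gamma$. Integrating from $b(T)=x_1$ and using \eqref{mo1}, we get
\begin{equation}\label{pos}
|b-x_1|+|a-x_1|+|P'-F_0|\lesssim t^{-\gamma}.
\end{equation}
The directions of $P$ and $\nabla\cI(b)$ therefore differ from $\bn$ by $O(t^{-\gamma/2})$, and
\begin{equation}\label{mono}
-\Theta'=\nabla\cI(b)\cdot b'\sim\bn\cdot b'\sim\lambda^\gamma/t .
\end{equation}
Thus $\Theta\ge\Theta(T)>0$. By \eqref{pos} and Lemma \ref{conc}(i), the last inequality in \eqref{class} is also strict. Consequently $t_*>T_0$ implies $|w(t_*)|=1$. Whenever $|w|=1$, \eqref{pos} gives
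$$
w\cdot w'=-(1-\gamma/2)t^{-1}+O(t^{-1-\gamma/2})<0 .
$$
If $t_*>T_0$ for every $p$, this transversality and continuous dependence would make $w(T)\mapsto w(t_*)$ a continuous retraction of the closed unit ball of $\mathcal V$ onto its boundary. This is impossible. So we may fix $p$ such that \eqref{bs} holds on $[T_0,T]$.

\smallskip
\noindent{\it Step 2: a lower bound for $\lambda$.} Let $\beta=1+3(\alpha+\gamma)/\gamma>4$. We claim that
\begin{equation}\label{lower}
\Theta(t)>t^{-\beta}\qquad\text{on }[T_0,T].
\end{equation}
By Proposition \ref{lwp}, $\lambda(t')\gtrsim\lambda(t)$ for $|t'-t|\le c\lambda(t)^\alpha$. Integrating \eqref{mono}, we obtain
\begin{equation}\label{reg}
\Theta(t)\gtrsim\lambda(t)^{\alpha+\gamma}/t\qquad(t\le T-1).
\end{equation}
Suppose that $\Theta(t_1)\le t_1^{-\beta}$. Since $\Theta(t_1)\gtrsim T^{-3}$, we have $t_1\lesssim T^{3/4}$, and so $t_2:=t_1+\sqrt{t_1}\le T-1$. By \eqref{reg} and the monotonicity of $\Theta$, on $[t_1,t_2]$ we have $\lambda^\gamma\lesssim t^{-3}$, that is, $\lambda^\kappa\lesssim t^{-3}\lambda^\gamma$.

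We compare $b$ with the center of mass by means of
$$
z(t)=\bn\cdot(b-x_1)-\frac1{m_*}\int\phi(x)\,\bn\cdot(x-x_1)|u|^2\,dx .
$$
By Lemma \ref{conc}(i), (iii), the subtracted term equals $\bn\cdot(a-x_1)+O(\lambda^\kappa)$, and its derivative is $O(\lambda^\kappa)$. Hence \eqref{mo1} and \eqref{mono} give, on $[t_1,t_2]$,
$$
|z|+\Theta/t\lesssim\lambda^\gamma/t\sim z'\sim-\Theta' .
$$
In particular $z(t_2)-z(t_1)\lesssim\Theta(t_1)$. If $\Theta(t_2)\ge\Theta(t_1)/2$, then also $z'\ge c(|z|+\Theta(t_1)/t_1)$. Integrate this from the midpoint of the interval, forward if $z\ge0$ there and backward otherwise. The result is
$$
z(t_2)-z(t_1)\ge t_1^{-1}\Theta(t_1)\big(\exp(c\sqrt{t_1}/2)-1\big),
$$
a contradiction for large $T_0$. Therefore $\Theta(t_2)\le t_1^{-\beta}/2\le t_2^{-\beta}$, and the argument can be repeated from $t_2$. It produces an unbounded sequence of times in $[T_0,T]$, which is absurd. This proves \eqref{lower}. As $\Theta\lesssim\lambda^\gamma$, we conclude that $\cK(u(t))\lesssim t^{\alpha\beta/\gamma}$, uniformly in $T$.

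\smallskip
\noindent{\it Step 3: passage to the limit.} Let $u_k$ be the solutions obtained for $T=T_k\to\infty$. On compact subintervals of $[T_0,\infty)$ they are bounded in $H^s$ and equicontinuous in $H^{-s}$. Along a subsequence, $u_k(t)\to u(t)$ weakly in $H^s$ and strongly in $L^2_{\rm loc}$ for every $t$. The potentials $W*|u_k(t)|^2$ are bounded, and they converge to $W*|u(t)|^2$ in $L^1_{\rm loc}$, because $W$ is locally integrable and vanishes at infinity. So we may pass to the limit in Duhamel's formula, and $u\in C([T_0,\infty);H^s)$ is a $G$-invariant solution with $m(u)\le Nm_*$.

By \eqref{pos}, Lemma \ref{conc}(i) and $\lambda\lesssim t^{-1}$, each ball $B(x_i,Ct^{-\gamma})$ carries mass at least $m_*-Ct^{-\alpha(1-\gamma)}$. This bound passes to the limit. Hence $m(u)=Nm_*$ and $|u(t)|^2\rightharpoonup m_*\sum_i\delta_{x_i}$. In particular no mass is lost, and $u_k(T_0)\to u(T_0)$ in $L^2$. By Hardy's inequality the potential energies converge, so $E(u)\le\liminf E(u_k)<0$. We take $\varphi=u(T_0)$.
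\end{proof}

\section{Appendix}

Here $1\le\alpha<n$. We first record the local theory in the form used above.

\begin{proposition}\label{lwp}
For $\varphi\in H^s$, \eqref{eq} has a unique maximal solution in $C((-T_-,T_+);H^s)$. It exists, with $\|u(t)\|_{H^s}\le2\|\varphi\|_{H^s}$, at least for $|t|\le c\|\varphi\|_{H^s}^{-2}$. It conserves mass and energy, depends continuously on $\varphi$ on compact subintervals of $(-T_-,T_+)$, and is smooth if $\varphi\in H^\infty$.
\end{proposition}

\begin{proof}
This is essentially \cite[Proposition 4.1]{CHKL}. Hardy's inequality, fractional integration and the fractional Leibniz rule give
$$
\|W*(f\bar g)\|_{L^\infty}+\||\nabla|^sW*(f\bar g)\|_{L^{2n/\alpha}}\lesssim\|f\|_{H^s}\|g\|_{H^s}.
$$
So the nonlinearity comes from a bounded real trilinear map on $H^s$, and the contraction principle applies in $C([-T,T];H^s)$. Regularity persists because $\|(W*|u|^2)u\|_{H^k}\lesssim\|u\|_{H^s}^2\|u\|_{H^k}$ for $k\ge s$. The conservation laws follow by approximation with smooth solutions.
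\end{proof}

Away from the diagonal, $|\nabla|^\alpha$ has the kernel $c|x-y|^{-n-\alpha}$, where $c=0$ if $\alpha$ is an even integer. By an integration by parts, the kernel of $S_Y$ away from the diagonal is
\begin{equation}\label{kernel}
\frac c{|x-y|^{n+\alpha}}\Big((n+\alpha)\theta_Y(x,y)-\frac{\operatorname{div}Y(x)+\operatorname{div}Y(y)}2\Big).
\end{equation}

\begin{lemma}\label{calc}
Let $Y\in\R x+C_b^\infty$ be a real vector field, let $\phi,\zeta\in C_b^\infty$ be real, and let $f,g\in H^\infty$. The following estimates hold uniformly for $Y,\phi,\zeta,b$ in bounded sets.
\begin{enumerate}[\rm(i)]
\item $|S_Y(f,g)|\lesssim\|f\|_{H^s}\|g\|_{H^s}$, and
$$|S_Y(\phi f,g)-S_Y(f,\phi g)|\lesssim\|f\|_{H^{s-1/2}}\|g\|_{H^{s-1/2}}.$$
\item If $b\in\R$, $\zeta f=f$, and $\xi\cdot DY\xi\ge b|\xi|^2$ on the support of $\zeta$, then
$$S_Y(f,f)\ge\alpha b\,\cK(f)-C\|f\|_{H^{s-1/2}}^2 .$$
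\item If $\zeta=1$ near the support of $\phi$, then
$$|\la f,[|\nabla|^\alpha,\phi]f\ra|\lesssim\|\zeta f\|_{H^{s-1/2}}^2+m(f).$$
\item For every real $Z\in W^{1,\infty}$, $|\la f,A_Zg\ra|\lesssim\|Z\|_{W^{1,\infty}}\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}$.
\item If $\alpha<2$, and $\omega_0,\dots,\omega_N$ are real functions in a bounded subset of $C_b^\infty$ with $\sum\omega_i^2=1$, then $S_Y(f,f)=\sum_iS_Y(\omega_if,\omega_if)+O(\cQ(f))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|\xi|^\alpha=p(\xi)+p_0(\xi)$, where $p=(1-\chi)|\xi|^\alpha$ and $\chi$ is a smooth cutoff near the origin. The operator $p_0(D)$, and its products with $A_Z$ for $Z\in C_b^\infty$, are bounded on $L^2$ and have smooth kernels. As $s\ge\frac12$, they are harmless.

By the calculus of pseudodifferential operators \cite[Section 18.1]{Ho}, $i[p(D),A_Y]$ has order $\alpha$ and principal symbol $\alpha|\xi|^{\alpha-2}\xi\cdot DY\xi$. Its commutator with $\phi$ has order $\alpha-1$. This gives (i). The sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho} states that $\operatorname{Re}\la f,a(x,D)f\ra\ge-C\|f\|^2_{H^{(\alpha-1)/2}}$ for a nonnegative symbol $a\in S^\alpha_{1,0}$. Applied to $\zeta^2(1-\chi)|\xi|^{\alpha-2}(\xi\cdot DY\xi-b|\xi|^2)$, it gives (ii).

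For (iii), note that $[p(D),\phi]$ has order $\alpha-1$ and differs from $\zeta[p(D),\phi]\zeta$ by an operator of order $-\infty$. For (iv), $A_Z$ maps $H^1$ to $L^2$ and, by symmetry, $L^2$ to $H^{-1}$, and we interpolate.

In (v), the difference of the two sides is the form of $\frac12\sum_i[\omega_i,[\omega_i,i[|\nabla|^\alpha,A_Y]]]$. Up to a smooth kernel this operator has order $\alpha-2<0$, so its kernel is a locally integrable function. By \eqref{kernel}, this function is $O(\min(1,|x-y|^2)|x-y|^{-n-\alpha})$.
\end{proof}

\end{document}
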